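\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\top}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\Rightarrow}
\newcommand{\pto}{\xrightarrow{\;\Prob\;}}
\DeclareMathOperator{\Var}{Var}

\title{Root-$n$ inference for regression slopes under serial dependence of arbitrary strength}
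\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slopes of a linear regression whose errors are stationary and independent of the regressors. We weight the least-squares criterion at each Fourier frequency by a reciprocal of the regressors' amplitude. The estimator converges at the rate $\sqrt n$, and its Wald statistic is asymptotically chi-squared, whenever regressors and errors are nondegenerate, have finite variance, and are functions of sequences with trivial remote past. No mixing rate, memory order, linear structure, or higher moment is assumed, and the method has no bandwidth and no auxiliary randomness. We then consider validity at every sample size under all stationary errors. An atomic norm of the design determines the minimax risk exactly and, outside an explicit degenerate range of designs, the minimax length of confidence intervals up to a constant. The rate is $\sqrt n$ for every nondeterministic regressor and $\log n$ for a break at mid-sample. For an ergodic regressor, uniformly valid intervals can shrink if and only if the regressor is not an absolutely convergent sum of sinusoids.
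\end{abstract}

\section{Introduction}\label{sec:intro}

Least squares in a regression on time series inherits the dependence of the products of regressors and errors. When that dependence is weak, the estimator is asymptotically normal at the rate $\sqrt n$, with a covariance estimated as in \citet{NeweyWest}. When it is strong, the rate and the normal limit can both be lost. If a regressor and the error have memory orders with $d_X+d_\eps>1/2$, the slope converges at the rate $n^{1-d_X-d_\eps}$ to a non-normal limit (see \citet{Chung}). Even a pairwise independent, absolutely regular sequence may violate the central limit theorem, as \citet{Bradley} showed.

\citet{HLMH}, following \citet{LonglaPeligrad} and \citet{Leung}, restore the normal limit with independent random weights of second moment $\tau_n$. Their model requires little more than ergodicity and orthogonality of regressors and errors. In return, the rate falls to $(n/\tau_n)^{1/2}$, the region depends on the draw of the weights, and $\tau_n$ must outgrow an unknown variance, for which they assume a consistent estimate of a memory order. They leave open whether the guarantees can be uniform over the dependence.

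For errors independent of the regressors, the setting of their explicit slope rates and of their simulations, the rate $\sqrt n$ is known to be attainable under structural assumptions. \citet{Hannan} assumes summable martingale projections of the errors. \citet{RobinsonHidalgo} allow long memory, with linear errors, a condition on the regressors' fourth cumulants, and frequency weights vanishing at the poles of the error spectrum. \citet{HidalgoRobinson} estimate the optimal weights, under smoothness conditions on that spectrum.

We show that none of this structure is needed. Our estimator is a linear form in the errors, with coefficients whose Fourier transform is bounded by $2$ whatever the regressors. Such a form is continuous in the $L^2$ norm of a single error, uniformly in $n$. An approximation of the errors by martingale differences, at no particular rate, then suffices for a normal limit and for consistency of an unsmoothed sandwich. Theorem~\ref{thm:normal} covers arbitrary square-integrable functions of independent variables and strongly mixing sequences with no rate. Covariances may decay arbitrarily slowly, and both spectra may have poles at unknown frequencies.

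As for uniformity, \citet{PP16} proved that the usual robust tests generically have size one or infimal power zero over stationary Gaussian errors. \citet{PP18} found size-controlling critical values for generic designs, and \citet{Harris} gave a test of independence valid whenever one series is stationary. These results do not say how short a uniformly valid interval can be. We answer this question in Theorem~\ref{thm:minimax}, through a self-normalized inequality valid for every strictly stationary sequence, and we characterize the regressors for which the length tends to zero.

Several ingredients have precedents. Bounded instruments appear in the time domain in \citet{SoShin}, and division by a spectral amplitude in the phase transform of \citet{KnappCarter}. The unsmoothed sandwich is due to \citet{Eicker} and \citet{Robinson}. \citet{PeligradWu} used martingale approximation without a rate for Fourier transforms at almost every frequency. The norm of Section~\ref{sec:uniform} is the atomic norm of \citet{BTR}, its duality is that of \citet{Elfving}, and our lower bound is a hardest one-dimensional subproblem in the sense of \citet{Donoho}. To our knowledge, the normal limit without dependence rates, the self-normalized inequality, the minimax length, and the characterizations of the regressors are new.

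Section~\ref{sec:method} defines the estimator, Section~\ref{sec:normal} proves asymptotic normality, and Section~\ref{sec:uniform} treats uniform validity. Section~\ref{sec:discussion} discusses the limits of the results, and the appendix contains the remaining proofs.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $z^*$ for the conjugate transpose, and $\int$ for the average over $[0,2\pi)$, with spectral densities normalized by $\int f=\Var(u_1)$. Sums over $t$ run from $1$ to $n$ unless stated otherwise. For $a=(a_1,\dots,a_n)$ with scalar or vector entries, $\check a(\lambda)=\sum_ta_te^{-it\lambda}$ and $\|\check a\|_\infty=\sup_\lambda\|\check a(\lambda)\|$. For $u\in\R^n$, $I_u=|\check u|^2/n$ is the periodogram and $\langle a,u\rangle=\sum_ta_tu_t$. The standard normal distribution function is $\Phi$, with quantiles $z_\alpha$.

\section{Amplitude-weighted least squares}\label{sec:method}

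We observe $X_t\in\R^p$ and
\begin{equation}\label{eq:model}
Y_t=\beta_0+X_t^\T\beta+\eps_t,\qquad t=1,\dots,n,
\end{equation}
under the following condition, which includes fixed designs.
\begin{description}
\item[(A1)] $(\eps_t)_{t\in\mathbb Z}$ is strictly stationary and independent of $(X_t)$.
\end{description}
Let $\bar X$ be the sample mean and $S_n=n^{-1}\sum_t(X_t-\bar X)(X_t-\bar X)^\T$. With $h=\lceil n/2\rceil$, we use the triangular taper $w_t=\max(1-|t-h|/h,0)$, whose sum is $h$. For a sequence $u$ and $\lambda_j=2\pi j/n$, $0\le j<n$, set
\[
\bar u_w=\frac1h\sum_tw_tu_t,\qquad d_j(u)=\frac1{\sqrt n}\sum_tw_t(u_t-\bar u_w)e^{-it\lambda_j},\qquad d_j=d_j(X).
\]

\begin{definition}
The amplitude-weighted least-squares estimator $\hat\beta_n$ minimizes over $b\in\R^p$
\[
\sum_{j=0}^{n-1}\frac{|d_j(Y)-d_j^\T b|^2}{(1+\|d_j\|^2)^{1/2}} .
\]
\end{definition}

With $\psi(z)=z/(1+\|z\|^2)^{1/2}$, define
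\[
G_n=\frac1n\sum_j\psi(d_j)d_j^*,\qquad g_t=\frac1n\sum_j\psi(d_j)e^{it\lambda_j},\qquad a_t=w_t(g_t-\bar g_w).
\]
These are real because $d_{n-j}$ is the conjugate of $d_j$, and they depend on the regressors alone. The matrix $G_n$ is symmetric and nonnegative definite. When it is singular, we set $\hat\beta_n=0$ and $\|G_n^{-1}\|=\infty$.

\begin{proposition}\label{prop:identity}
For every $n$ and every design,
\begin{enumerate}
\item $\sum_ta_t=0$, $G_n=n^{-1/2}\sum_ta_tX_t^\T$, and $\sqrt n(\hat\beta_n-\beta)=G_n^{-1}\sum_ta_t\eps_t$ when $G_n$ is nonsingular,
\item $\|\check a\|_\infty\le2$,
\item $\E[\|\sum_ta_t\eps_t\|^2\mid X]\le4\Var(\eps_1)$ under \textup{(A1)} with $\E\eps_1^2<\infty$.
\end{enumerate}
\end{proposition}

The proof is in the appendix. Part (ii) is what ordinary least squares lacks. Its coefficients $n^{-1/2}(X_t-\bar X)$ have a large Fourier transform near the poles of the regressors' spectrum, where the errors may have poles too.

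\section{Asymptotic normality and confidence regions}\label{sec:normal}

For a strictly stationary ergodic sequence $(\xi_t)_{t\in\mathbb Z}$, let $\F_t=\sigma(\xi_s,\,s\le t)$, and let $\F_{-\infty}=\bigcap_t\F_t$ be its remote past. We call $(u_t)$ a function of $(\xi_t)$ if $u_t=F((\xi_{t+s})_{s\in\mathbb Z})$ for a measurable $F$.

\begin{definition}
A sequence $(u_t)$ is \emph{regular} if it is a function of some $(\xi_t)$ with trivial remote past. It is \emph{nondeterministic} if it is a function of some $(\xi_t)$ such that no $b^\T u_0$, $b\ne0$, is almost surely equal to an $\F_{-\infty}$-measurable variable.
\end{definition}

Regularity carries no rate. It holds for every function of an independent and identically distributed sequence, of a strongly mixing sequence, or of a Gaussian sequence with a spectral density. A regular sequence of finite variance has a spectral density, as recalled in the appendix, and it is nondeterministic if its covariance matrix is nonsingular. We assume the following.
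\begin{description}
\item[(A2)] $(\eps_t)$ is regular, with finite variance and a spectral density positive almost everywhere.
\item[(A3)] $(X_t)$ is regular, with a finite and nonsingular covariance matrix.
\end{description}
Positivity in (A2) follows from the Kolmogorov--Szeg\H o theorem when the errors are nonconstant and their own remote past is trivial.

\begin{lemma}\label{lem:clt}
Let $(u_t)$ be scalar and regular, with mean $0$, finite variance, and spectral density $f$. Let $c=c^{(n)}\in\R^n$ satisfy $\|\check c\|_\infty\le2$ and $\max_t|c_t|\to0$, and set $v_n=\int|\check c|^2f$. Then
\begin{enumerate}
\item $\E\exp(i\langle c,u\rangle)-\exp(-v_n/2)\to0$,
\item $\int|\check c|^2I_u-v_n\pto0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:design}
Let $(X_t)$ have finite variance.
\begin{enumerate}
\item If $(X_t)$ is nondeterministic, then $\|G_n^{-1}\|=O_\Prob(1)$.
\item If $(X_t)$ is regular, then $\max_t\|a_t\|\pto0$.
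\end{enumerate}
\end{lemma}

Both lemmas are proved in the appendix. With the residuals $\hat e_t=Y_t-\bar Y-(X_t-\bar X)^\T\hat\beta_n$ and their autocovariances $\hat\gamma(k)=n^{-1}\sum_{t\le n-|k|}\hat e_t\hat e_{t+|k|}$, set
\begin{equation}\label{eq:sandwich}
\hat V_n=\sum_{s,t=1}^na_sa_t^\T\,\hat\gamma(s-t)=\int\check a\,\check a^*I_{\hat e},\qquad \hat C_n=\frac1n\,G_n^{-1}\hat V_nG_n^{-1},
\end{equation}
with $\hat C_n$ the identity when $G_n$ or $\hat V_n$ is singular. No lag is truncated or downweighted.

\begin{theorem}\label{thm:normal}
Assume \textup{(A1)}--\textup{(A3)}, and let $R$ be a $q\times p$ matrix of rank $q$. Then the following hold.
\begin{enumerate}
\item $\sqrt n(\hat\beta_n-\beta)$, $n\hat C_n$, and $(n\hat C_n)^{-1}$ are $O_\Prob(1)$.
\item $(R\hat C_nR^\T)^{-1/2}R(\hat\beta_n-\beta)$ converges in distribution to a standard normal vector, and
\[
(R\hat\beta_n-R\beta)^\T(R\hat C_nR^\T)^{-1}(R\hat\beta_n-R\beta)\dto\chi^2_q .
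\]
\end{enumerate}
The same holds without \textup{(A3)} for every sequence of fixed designs with
\begin{equation}\label{eq:D}
\|S_n\|+\|G_n^{-1}\|=O(1),\qquad\max_t\|a_t\|\to0 .
\end{equation}
\end{theorem}

\begin{proof}
We first take fixed designs satisfying \eqref{eq:D}, and we absorb $\E\eps_1$ in $\beta_0$. Let $f$ be the errors' spectral density and $V_n=\Var(\sum_ta_t\eps_t)=\int\check a\check a^*f$. For a unit vector $b$, put $c_t=b^\T a_t$, so that $\|c\|\le\|\check c\|_\infty\le2$. By Proposition~\ref{prop:identity}(i),
\[
b^\T G_nb=n^{-1/2}\sum_tc_t\,(X_t-\bar X)^\T b\le\|c\|\,\|S_n\|^{1/2}.
\]
Hence $G_n$ is bounded, and $\int|\check c|^2=\|c\|^2\ge\eta$ for all large $n$, with $\eta>0$ independent of $b$. By (A2), some $\delta>0$ satisfies $\int\ind\{f<\delta\}\le\eta/8$. Since $|\check c|^2\le4$,
\[
\delta\eta/2\le b^\T V_nb\le4\Var(\eps_1).
\]
Every subsequence thus has a further subsequence along which $G_n\to G$ and $V_n\to V$, both positive definite. Along it, Lemma~\ref{lem:clt}(i) and the Cram\'er--Wold device yield $\sum_ta_t\eps_t\dto N(0,V)$, so
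\[
\sqrt n(\hat\beta_n-\beta)\dto N(0,G^{-1}VG^{-1}).
\]

By the triangle inequality and Parseval's identity, all $u,u'\in\R^n$ satisfy
\begin{equation}\label{eq:lip}
\Big|\Big(\int|\check c|^2I_u\Big)^{1/2}-\Big(\int|\check c|^2I_{u'}\Big)^{1/2}\Big|\le2\,n^{-1/2}\|u-u'\| .
\end{equation}
As $\hat e_t-\eps_t=-\bar\eps-(X_t-\bar X)^\T(\hat\beta_n-\beta)$, we have $n^{-1/2}\|\hat e-\eps\|\pto0$. Lemma~\ref{lem:clt}(ii) then gives $b^\T\hat V_nb\pto b^\T Vb$ for every $b$, so $n\hat C_n\pto G^{-1}VG^{-1}$. Parts (i) and (ii) follow along the further subsequence, and hence along the whole sequence.

Since the sequence of designs was arbitrary, (i) and (ii) hold uniformly over the designs with $\|S_n\|+\|G_n^{-1}\|\le L$ and $\max_t\|a_t\|\le\delta_n$, for any $L$ and any $\delta_n\to0$. Under (A3), Lemma~\ref{lem:design} and the ergodic theorem provide $\delta_n\to0$ such that the probability of this set of designs has a lower limit tending to one as $L\to\infty$. Conditioning on the regressors completes the proof.
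\end{proof}

The interval $\hat\beta_{n,j}\pm z_{1-\alpha/2}(\hat C_n)_{jj}^{1/2}$ therefore has asymptotic level $1-\alpha$ and width of order $n^{-1/2}$. The theorem applies to the slopes in every design simulated by \citet{HLMH}. At $d_X=d_\eps=0.35$, for instance, least squares converges at the rate $n^{0.3}$, and random weighting more slowly.

A serially uncorrelated part of the error may depend on the regressors through its scale, if the term of lag zero in \eqref{eq:sandwich} is replaced by that of \citet{White}.

\begin{corollary}\label{cor:hetero}
Assume \textup{(A3)}, and let $\eps_t=u_t+\sigma_t\eta_t$. Here $(u_t)$ satisfies \textup{(A2)}, the $\eta_t$ are independent and identically distributed with mean $0$ and finite variance, the sequences $(X_t)$, $(u_t)$, and $(\eta_t)$ are independent, and the $\sigma_t$ are uniformly bounded functions of the regressors. Then the conclusions of Theorem~\ref{thm:normal} hold with $\hat V_n+\sum_ta_ta_t^\T\{\hat e_t^2-\hat\gamma(0)\}$ in place of $\hat V_n$.
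\end{corollary}

The proof is in the appendix.

\section{Coverage and width under every stationary law}\label{sec:uniform}

We now assume only (A1) and condition on the design, written as an $n\times p$ matrix $X$ with $S_n$ nonsingular. Let $\mathcal S$ be the set of all strictly stationary error laws, and $\mathcal S_\sigma$ the subset with variance at most $\sigma^2$.

For $x\in\R^n$, let $\|x\|_\A$ be the least value of $\sum_kA_k$ over the finite representations
\begin{equation}\label{eq:atomic}
x_t=\mu+\sum_kA_k\cos(t\omega_k+\phi_k),\qquad A_k\ge0,\quad t=1,\dots,n .
\end{equation}
This is a norm on $\R^n$ modulo constants. Its unit ball is the convex hull of the compact set of sinusoids of unit amplitude, so the minimum is attained and the dual norm of a vector $c$ with $\sum_tc_t=0$ is $\|\check c\|_\infty$. By the Hahn--Banach theorem, for $v\in\R^p$,
\begin{equation}\label{eq:dual}
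\Delta_n(v):=\max\{v^\T b\mid\|Xb\|_\A\le1\}=\min\Big\{\|\check c\|_\infty\;\Big|\;c\in\R^n,\ \sum_tc_t=0,\ \sum_tc_tX_t=v\Big\}.
\end{equation}

The variance of $\langle c,\eps\rangle$ is at most $\|\check c\|_\infty^2\Var(\eps_1)$. This does not yet give an interval, since $\Var(\eps_1)$ is unknown and has no finite upper confidence bound over $\mathcal S$. We replace it by a maximal mean square, anchored at the two ends of the sample,
\[
M_0(u)^2=\max_{1\le k\le n}\max\Big\{\frac1k\sum_{t\le k}u_t^2,\ \frac1k\sum_{t>n-k}u_t^2\Big\},\qquad M(u)=\min_{\mu\in\R}M_0(u-\mu).
\]
Then $M_0$ is a norm on $\R^n$, and $M$ is a norm modulo constants.

\begin{lemma}\label{lem:selfnorm}
For every strictly stationary sequence $(\eps_t)$ and every $c\in\R^n$ with $\sum_tc_t=0$,
\[
\E\frac{\langle c,\eps\rangle^2}{M(\eps)^2}\le72\,\|\check c\|_\infty^2 ,
\]
with $0/0=0$.
\end{lemma}

The lemma, proved in the appendix, assumes no moment and no ergodicity.

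By Auerbach's lemma, there are $b_1,\dots,b_p$ and $v_1,\dots,v_p$ with $\|Xb_i\|_\A=\Delta_n(v_i)=1$ and $v_i^\T b_l=\ind\{i=l\}$. Let $c^{(i)}$ attain the minimum in \eqref{eq:dual} for $v_i$. For $0<\alpha<1/2$, define
\[
\tilde\beta=\sum_{i=1}^p\langle c^{(i)},Y\rangle\,b_i,\qquad \hat M=M(Y-X\tilde\beta),\qquad K=\frac{9p}{\sqrt\alpha},\qquad \kappa_n=\min_{b\ne0}\frac{\|Xb\|_\A}{M(Xb)} .
\]
The interval for $v^\T\beta$ is
\begin{equation}\label{eq:interval}
J_n(v)=v^\T\tilde\beta\pm2K\hat M\Delta_n(v)
\end{equation}
if $\kappa_n\ge2K$, and $J_n(v)=\R$ otherwise. The index $\kappa_n$ depends on the design alone.

\begin{theorem}\label{thm:minimax}
For every $n$, every design with $S_n$ nonsingular, $v\ne0$, and $\sigma>0$, the following hold.
\begin{enumerate}
\item The minimax mean squared error for $v^\T\beta$, over all $(\beta_0,\beta)$ and all laws in $\mathcal S_\sigma$, equals $\sigma^2\Delta_n(v)^2$.
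\item There is a Gaussian law in $\mathcal S_\sigma$ with the following property. Every confidence interval for $v^\T\beta$ with coverage at least $1-\alpha$ under this law, for all $(\beta_0,\beta)$, has expected length at least $z_{1-\alpha}\,\sigma\Delta_n(v)$ at $(\beta_0,\beta)=0$.
\item Under every law in $\mathcal S$, the intervals $J_n(v)$ cover $v^\T\beta$ for all $v$ simultaneously with probability at least $1-\alpha$. If $\kappa_n\ge2K$, the expected length of $J_n(v)$ is at most $12K\sigma\Delta_n(v)$ under every law in $\mathcal S_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Delta=\Delta_n(v)$. Take $b$ with $\|Xb\|_\A=1$ and $v^\T b=\Delta$, and a representation \eqref{eq:atomic} of $Xb$ with $\sum_kA_k=1$. With independent standard normal variables $Z_k$ and $Z_k'$, the sequence
\[
\eps_t=\sigma\sum_kA_k^{1/2}\{Z_k\cos(t\omega_k+\phi_k)+Z_k'\sin(t\omega_k+\phi_k)\}
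\]
is Gaussian and stationary with variance $\sigma^2$. For the standard normal variable $Z=\sum_kA_k^{1/2}Z_k$, we have $\E[\eps_tZ]=\sigma(X_t^\T b-\mu)$. Hence, at $\beta=\theta b$ and $\beta_0=-\theta\mu$,
\begin{equation}\label{eq:sub}
Y_t=(\theta+\sigma Z)(X_t^\T b-\mu)+\eps'_t,\qquad v^\T\beta=\theta\Delta,
\end{equation}
where $(\eps_t')$ is independent of $Z$ and does not involve $\theta$. The data are thus a randomization of one observation from $N(\theta,\sigma^2)$.

(i) The minimax risk for $\theta\Delta$ in \eqref{eq:sub} is at least $\sigma^2\Delta^2$. If $c$ attains the minimum in \eqref{eq:dual}, then $\langle c,Y\rangle$ is unbiased, with variance at most $\sigma^2\Delta^2$ on $\mathcal S_\sigma$.

(ii) If an interval $J$ has coverage at least $1-\alpha$ in \eqref{eq:sub}, the Neyman--Pearson lemma gives $\Prob_0(\theta\Delta\in J)\ge\Phi(z_{1-\alpha}-|\theta|/\sigma)$, which is at least $1/2$ for $|\theta|\le z_{1-\alpha}\sigma$. Integration over $\theta$, as in \citet{Pratt}, yields the bound.

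(iii) We may assume $\kappa_n\ge2K$. With $T=\sum_i|\langle c^{(i)},\eps\rangle|$, we have $\tilde\beta-\beta=\sum_i\langle c^{(i)},\eps\rangle b_i$, and therefore
\[
\|X(\tilde\beta-\beta)\|_\A\le T,\qquad|\hat M-M(\eps)|\le M(X(\tilde\beta-\beta))\le\frac T{2K}.
\]
By Lemma~\ref{lem:selfnorm} and Markov's inequality, $\Prob\{T>KM(\eps)\}\le72p^2/K^2\le\alpha$. Outside this event, $M(\eps)\le2\hat M$, so $T\le2K\hat M$, and $|v^\T(\tilde\beta-\beta)|\le\Delta_n(v)T\le2K\hat M\Delta_n(v)$ for every $v$.

On $\mathcal S_\sigma$, the maximal ergodic theorem, applied in both directions of time, gives $\Prob\{M(\eps)>x\}\le2\sigma^2/x^2$. Hence $\E M(\eps)\le2\sqrt2\sigma$. Since $\E T\le p\sigma$, we obtain $\E\hat M\le2\sqrt2\sigma+p\sigma/(2K)\le3\sigma$.
\end{proof}

The upper bound in (iii) assumes nothing on the errors beyond stationarity and does not use $\sigma$, while the lower bound in (ii) holds for an analyst who knows their law. The condition $\kappa_n\ge2K$ excludes only designs with an undetectable direction. If it fails, some $b$ has $M(Xb)=1$ and $\|Xb\|_\A<2K$. By the construction in the proof, under a law in $\mathcal S_\sigma$, the slopes $0$ and $\sigma b/(2K)$ are then at least as hard to distinguish as $N(0,1)$ and $N(1,1)$, whatever $n$.

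Let $\Delta_n^*=\max_{\|v\|=1}\Delta_n(v)$, infinite when $S_n$ is singular, so that $1/\Delta_n^*=\min_{\|b\|=1}\|Xb\|_\A$. For bounded regressors, and in probability for stationary regressors of finite variance, $\max_{\|b\|=1}M(Xb)$ is bounded, so $\Delta_n^*\to0$ implies $\kappa_n\to\infty$. For such regressors, Theorem~\ref{thm:minimax} shows that uniformly valid intervals with length tending to zero uniformly on $\mathcal S_\sigma$ exist for all slopes if and only if $\Delta_n^*\to0$.

\begin{corollary}\label{cor:designs}
The following hold.
\begin{enumerate}
\item If $(X_t)$ is nondeterministic with finite variance, then $\sqrt n\,\Delta_n(v)$ and its reciprocal are $O_\Prob(1)$ for every $v\ne0$.
\item If $(X_t)$ is strictly stationary and ergodic, then, almost surely, $\Delta_n^*\to0$ if and only if no sequence $(b^\T X_t)_{t\ge1}$, $b\neq0$, has the form $\sum_kC_ke^{it\omega_k}$ with $\sum_k|C_k|<\infty$.
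\item If $p=1$ and $(X_t)_{t\ge1}$ is a fixed sequence with finitely many values, then $\Delta_n^*\to0$ if and only if the sequence is not eventually periodic.
\item For the break $X_t=\ind\{t>k\}$, $1\le k<n$, $\Delta_n^*$ lies between two positive absolute multiples of $1/\log\{1+\min(k,n-k)\}$. For the trend $X_t=t/n$, $\Delta_n^*\ge1$.
\end{enumerate}
\end{corollary}

The proof is in the appendix. By (i), a regressor that is not determined by the remote past admits intervals of width $O_\Prob(n^{-1/2})$ that are valid at every sample size under every stationary error law. By (i) and Proposition~\ref{prop:identity}(iii), $\hat\beta_n$ attains the minimax rate for such regressors.

\section{Discussion}\label{sec:discussion}

When the errors are independent of the regressors, the strength of the serial dependence has no effect on the rate of inference for the slopes. Regularity alone gives Wald regions of width $n^{-1/2}$ with the nominal asymptotic level. Stationarity of the errors alone gives finite-sample coverage, at a width determined by the design.

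Independence cannot be weakened to the orthogonality assumed by \citet{HLMH}. Let the $X_t$ be independent symmetric signs, and let $\eps_t=X_tu_t$, with $(u_t)$ an independent fractional Gaussian noise of memory order $d>0$. Then $\E[\eps_t\mid X]=0$, but with $\beta_0=0$ the problem reduces to estimating the mean of $X_tY_t=\beta+u_t$. The best rate for that problem is $n^{1/2-d}$ (see \citet{Adenstedt}). The intercept is subject to the same bound. Random weighting keeps its role in these two cases, which our results do not cover.

Regularity of the errors cannot be dropped from Theorem~\ref{thm:normal} either. For a sinusoid with a random phase, $\sum_ta_t\eps_t$ is bounded by Proposition~\ref{prop:identity}(ii) and has no nondegenerate normal limit, although Theorem~\ref{thm:minimax} still applies.

Our optimality statements for $\hat\beta_n$ and $J_n(v)$ concern rates. The constants in \eqref{eq:interval} are too large for routine use, and we have not studied the Wald regions by simulation. The sharp constant in the minimax length remains open.

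\appendix
\section*{Appendix}
\refstepcounter{section}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
(i) The definition of $\bar g_w$ gives $\sum_ta_t=0$. For a real sequence $u$,
\[
\frac1n\sum_j\psi(d_j)\overline{d_j(u)}=n^{-1/2}\sum_tw_tg_t(u_t-\bar u_w)=n^{-1/2}\sum_ta_tu_t .
\]
Taking for $u$ the coordinates of $X$ gives the formula for $G_n$. Taking $u=Y$ turns the normal equations into $G_n\hat\beta_n=n^{-1/2}\sum_ta_tY_t$, and (i) follows from \eqref{eq:model}.

(ii) The function $|\check w|$ is the Fej\'er kernel, a trigonometric polynomial of degree $h-1<n$ with constant term $1$ and maximum $h$. Hence $n^{-1}\sum_j|\check w(\lambda-\lambda_j)|=1$. As $\|\psi\|\le1$,
\[
\Big\|\sum_tw_tg_te^{-it\lambda}\Big\|=\Big\|\frac1n\sum_j\psi(d_j)\check w(\lambda-\lambda_j)\Big\|\le1 .
\]
At $\lambda=0$, this reads $h\|\bar g_w\|\le1$, so $\|\bar g_w\check w(\lambda)\|\le1$ as well.

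(iii) Since $\sum_ta_t=0$, the expectation is the integral of $\|\check a\|^2$ against the spectral measure of the centered errors, whose mass is $\Var(\eps_1)$.
\end{proof}

We next collect the facts on regular sequences used below, which rest on the martingale approximation of \citet{Gordin}. Call a function $(u_t)$ of $(\xi_t)$ \emph{elementary} of order $k$ if $u_0$ is bounded and $\F_k$-measurable with $\E[u_0\mid\F_{-k-1}]=0$. Its covariances vanish beyond lag $2k$, and
\[
u_t=\sum_{|j|\le k}D^{(j)}_{t+j},\qquad D^{(j)}_s=\E[u_{s-j}\mid\F_s]-\E[u_{s-j}\mid\F_{s-1}],
\]
where each $D^{(j)}$ is a bounded stationary sequence of martingale differences. For any square-integrable function $(u_t)$ of $(\xi_t)$, truncation and martingale convergence show that $u_0-\E[u_0\mid\F_{-\infty}]$ is an $L^2$ limit of elementary variables.

Now let $\F_{-\infty}$ be trivial. The spectral measures of the approximants converge in total variation, so $(u_t)$ has a spectral density and its covariances tend to zero. Consequently, for an integrable regular sequence $(Q_t)$ and deterministic arrays $(b_t)$,
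\begin{equation}\label{eq:lln}
\sum_t|b_t|=O(1)\ \text{ and }\ \max_t|b_t|\to0\quad\Longrightarrow\quad\E\Big|\sum_tb_t(Q_t-\E Q_0)\Big|\to0 ,
\end{equation}
by a variance computation for bounded $Q_t$ and by truncation in general.

If $(u_t)$ is elementary, possibly vector-valued, $\sum_t\|c_t\|^2=O(1)$, and $\max_t\|c_t\|\to0$, then $U_n=\sum_tc_t^\T u_t$ satisfies
\begin{equation}\label{eq:mclt}
\E\exp(iU_n)-\exp\{-\Var(U_n)/2\}\to0 .
\end{equation}
Indeed, with $c_t=0$ outside $1,\dots,n$, $U_n$ is the sum over $s$ of the martingale differences $\zeta_s=\sum_jc_{s-j}^\T D_s^{(j)}$. They tend to zero uniformly, and $\sum_s\zeta_s^2-\Var(U_n)\pto0$ by \eqref{eq:lln} applied to the products of the $D^{(j)}$. The central limit theorem of \citet[Theorem~2.3]{McLeish} then applies along any subsequence on which $\Var(U_n)$ has a positive limit, and a zero limit is immediate.

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
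Let $(u'_t)$ be elementary with $\E(u_0-u_0')^2\le\delta^2$. Since $\|\check c\|_\infty\le2$,
\[
\E\langle c,u-u'\rangle^2\le4\delta^2\qquad\text{for every }n .
\]
Replacing $u$ by $u'$ thus changes $\langle c,u\rangle$ by at most $2\delta$ in $L^2$ and $v_n^{1/2}$ by at most $2\delta$. By \eqref{eq:lip}, it changes $(\int|\check c|^2I_u)^{1/2}$ by at most $2\delta$ in $L^2$. As $\delta$ is arbitrary, we may assume that $u$ is elementary, of order $k$. Part (i) is then \eqref{eq:mclt}, because $\|c\|\le2$.

For (ii), let $r(l)=\sum_tc_tc_{t+l}$, so that $|r(l)|\le4$, $\sum_lr(l)^2=\int|\check c|^4\le16$, and
\[
\int|\check c|^2I_u=\frac1n\sum_{s,t=1}^nr(s-t)u_su_t,\qquad v_n=\sum_{|l|\le2k}r(l)\,\E[u_0u_l].
\]
By the ergodic theorem, the terms with $|s-t|\le2k$ add up to $v_n+o_\Prob(1)$. The others add up to $(2/n)\sum_tu_tZ_t$, where $Z_t=\sum_{1\le s<t-2k}r(t-s)u_s$ is $\F_{t-k-1}$-measurable. The $\E Z_t^2$ are uniformly bounded, because $u$ has a bounded spectral density. The variables $u_tZ_t$ are therefore centered, uniformly bounded in $L^2$, and uncorrelated beyond lag $2k$. Their average has variance $O(1/n)$.
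\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
For an elementary $\R^p$-valued sequence $(X'_t)$, write $d'_j=n^{-1/2}\sum_tw_tX'_te^{-it\lambda_j}$.

(i) The vector $X_0-\E[X_0\mid\F_{-\infty}]$ has a nonsingular covariance matrix, equal to its cross moment with $X_0$. We can therefore choose an elementary $(X_t')$ with $B=\E[X_0'X_0^\T]$ nonsingular. By Parseval's identity and the ergodic theorem,
\[
B_n:=\frac1n\sum_jd_j'd_j^*=\frac1n\sum_tw_t^2X_t'(X_t-\bar X_w)^\T\pto B/3 .
\]
For a unit vector $b$, two applications of the Cauchy--Schwarz inequality give
\[
\|B_nb\|\le(b^\T G_nb)^{1/2}\Big(\frac1n\sum_j\|d_j'\|^4\Big)^{1/4}\Big(1+\frac1n\sum_j\|d_j\|^2\Big)^{1/4}.
\]
Each $d_j'$ is a sum of a fixed number of martingales with increments of order $n^{-1/2}$, so $\E\|d_j'\|^4$ is uniformly bounded by Burkholder's inequality. The last factor is $O_\Prob(1)$ by Parseval's identity. As the smallest singular value of $B_n$ has a positive limit, (i) follows.

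(ii) Since $\max_t\|a_t\|\le2\max_t\|g_t\|$, it suffices to treat $g_t$. Let $g_t'$ be defined from the $d_j'$ as $g_t$ is from the $d_j$. The map $\psi$ is $1$-Lipschitz, so Parseval's identity yields
\[
\sum_t\|g_t-g_t'\|^2\le\frac1n\sum_j\|d_j-d_j'\|^2\le\frac1n\sum_t\|X_t-\bar X_w-X'_t\|^2 .
\]
The right side converges in probability to $\E\|X_0-\E X_0-X_0'\|^2$, which is arbitrarily small for a suitable elementary $(X'_t)$. It remains to prove $\max_t\|g_t'\|\pto0$.

Fix a coordinate, and keep the notation $g'_t$ and $\psi$ for that coordinate. Then
\[
\E\sum_t(g_t')^4=\frac1{n^3}\sum_{j_1,j_2,j_3}\E\prod_{l=1}^4\psi(d'_{j_l}),\qquad j_4\equiv-j_1-j_2-j_3\pmod n .
\]
We write the right side as an average over $(\theta_1,\theta_2,\theta_3)\in[0,2\pi)^3$, with $j_l=\lfloor n\theta_l/(2\pi)\rfloor$ for $l\le3$, and we put $\theta_4=-\theta_1-\theta_2-\theta_3$. For almost every point, $\theta_1\pm\theta_l\not\equiv0$ modulo $2\pi$ for $l=2,3,4$. At such a point, the covariances between the real and imaginary parts of $d'_{j_1}$ and those of $d'_{j_l}$ tend to zero. Indeed, they are finite combinations of the sums $n^{-1}\sum_tw_tw_{t+m}\exp\{it(\lambda_{j_1}\pm\lambda_{j_l})\}$ and their conjugates, which are $O(1/n)$ by summation by parts.

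By \eqref{eq:mclt}, every limit in distribution of $(d'_{j_1},\dots,d'_{j_4})$ is then centered Gaussian, with the first component independent of the others. As $\psi$ is bounded, continuous, and odd, the expectation of the product tends to zero. Dominated convergence gives $\E\sum_t(g_t')^4\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hetero}]
We follow the proof of Theorem~\ref{thm:normal}, with fixed designs satisfying \eqref{eq:D}, fixed $\sigma_t$ with a common bound, $\E u_1=0$, and $c_t=b^\T a_t$. The two independent sums $\langle c,u\rangle$ and $\sum_tc_t\sigma_t\eta_t$ are asymptotically normal, by Lemma~\ref{lem:clt} and the Lindeberg theorem. With $f$ the spectral density of $(u_t)$, their total variance is
\[
v_n'=\int|\check c|^2f+\E\eta_1^2\sum_tc_t^2\sigma_t^2,
\]
which is bounded and bounded away from zero. Thus $\hat\beta_n-\beta=O_\Prob(n^{-1/2})$, and
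\[
\sum_tc_t^2(\hat e_t-\eps_t)^2\le8\bar\eps^2+2\max_tc_t^2\;\|S_n\|\;n\|\hat\beta_n-\beta\|^2\pto0 .
\]
By this bound and \eqref{eq:lip}, the estimate of $v_n'$ equals, with $r$ as in the proof of Lemma~\ref{lem:clt},
\[
\sum_tc_t^2\eps_t^2+\frac1n\sum_{s\ne t}r(s-t)\eps_s\eps_t+o_\Prob(1).
\]

By \eqref{eq:lln}, the first sum is $r(0)\E u_1^2+\E\eta_1^2\sum_tc_t^2\sigma_t^2+o_\Prob(1)$, the terms in $u_t\eta_t$ having a sum of vanishing variance. The matrix $(r(s-t)\ind\{s\ne t\})$ has operator norm at most $8$, so the part of the second sum involving $\eta$ is centered with variance $O(1/n)$. The remaining part is $\int|\check c|^2f-r(0)\E u_1^2+o_\Prob(1)$ by Lemma~\ref{lem:clt}(ii). The estimate is therefore $v_n'+o_\Prob(1)$, and the proof concludes as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selfnorm}]
For $u\in\R^{2n-1}$, consider the windows $u^{(j)}=(u_{j+1},\dots,u_{j+n})$, $0\le j<n$, all of which contain the time $n$. We first prove
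\begin{equation}\label{eq:det}
\sum_{j=0}^{n-1}\frac{\langle c,u^{(j)}\rangle^2}{M_0(u^{(j)})^2}\le8n\|\check c\|_\infty^2 .
\end{equation}

For $1\le t\le2n-1$, let $m_t$ be the least value of $M_0(u^{(j)})$ over the windows containing $t$. On $1,\dots,n$, the sequence $m_t$ is nonincreasing. On a maximal interval of constancy, its value is attained by the window starting at the left end of the interval, and the interval is an initial segment of that window. On $n+1,\dots,2n-1$, the sequence is nondecreasing, and each maximal interval of constancy is likewise a terminal segment of a window attaining the value. By the definition of $M_0$, the average of $u_t^2$ over each of these intervals is at most $m_t^2$. Hence $u_t=0$ wherever $m_t=0$, and
\[
\sum_{t=1}^{2n-1}u_t^2/m_t^2\le2n .
\]

For $\ell\in\mathbb Z$, let $u_{\ell,t}=u_t\ind\{2^{\ell-1}<m_t^2\le2^\ell\}$ and $B_{j\ell}=\langle c,u_\ell^{(j)}\rangle$. If $2^{k-1}<M_0(u^{(j)})^2\le2^k$, then $m_t^2\le2^k$ throughout the window $j$, so
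\[
\langle c,u^{(j)}\rangle^2=\Big(\sum_{\ell\le k}B_{j\ell}\Big)^2\le2^{k+1}\sum_\ell2^{-\ell}B_{j\ell}^2\le4M_0(u^{(j)})^2\sum_\ell2^{-\ell}B_{j\ell}^2 .
\]
By Parseval's identity, $\sum_jB_{j\ell}^2\le\|\check c\|_\infty^2\sum_{t=1}^{2n-1}u_{\ell,t}^2$. Since $2^{-\ell}u_{\ell,t}^2\le u_{\ell,t}^2/m_t^2$, summation over $j$ and $\ell$ gives \eqref{eq:det}.

To pass from $M_0$ to $M$, write $M_j=M(u^{(j)})=M_0(u^{(j)}-\mu_j)$, and let $i$ minimize $M_j$. The overlap of the windows $i$ and $j$ is an initial segment of one and a terminal segment of the other. The triangle inequality for the root mean square over the overlap gives $|\mu_i-\mu_j|\le M_i+M_j\le2M_j$, so $M_0(u^{(j)}-\mu_i)\le3M_j$. Applying \eqref{eq:det} to $u-\mu_i$ and using $\sum_tc_t=0$, we obtain
\[
\sum_{j=0}^{n-1}\frac{\langle c,u^{(j)}\rangle^2}{M(u^{(j)})^2}\le72\,n\|\check c\|_\infty^2 .
\]
For $u=(\eps_1,\dots,\eps_{2n-1})$, the $n$ terms have the same distribution, and we take expectations.
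\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
(i) By Proposition~\ref{prop:identity}, $c_t=n^{-1/2}v^\T G_n^{-1}a_t$ is feasible in \eqref{eq:dual}, so $\Delta_n(v)\le2n^{-1/2}\|G_n^{-1}v\|$, and Lemma~\ref{lem:design}(i) applies. Conversely, every feasible $c$ satisfies $\|\check c\|_\infty\ge\|c\|\ge(v^\T S_n^{-1}v/n)^{1/2}$.

(ii) The quantity $\|Xb\|_\A$ is continuous in $b$ and nondecreasing in $n$. By compactness, $\Delta_n^*$ fails to tend to zero exactly when $\|Xb\|_\A$ is bounded in $n$ for some $b\ne0$. By weak-$*$ compactness of bounded sets of measures, this holds exactly when $x_t=b^\T X_t$ is, for all $t\ge1$, the $t$th Fourier coefficient of a finite complex measure on the circle. An absolutely convergent sum of sinusoids has this form.

Conversely, splitting the measure into its discrete and continuous parts gives $x_t=\sum_kC_ke^{it\omega_k}+r_t$, where $\sum_k|C_k|<\infty$ and $n^{-1}\sum_t|r_t|^2\to0$ by Wiener's lemma. By the ergodic theorem, almost every path has, for every $m$, a set of positive lower density of times $t$ with $\max_{1\le j\le m}\|X_{t+j}-X_j\|<1/m$. We choose $t_m$ in this set with $\max_{1\le j\le m}|r_{t_m+j}|<1/m$, and a subsequence along which $C_ke^{it_m\omega_k}\to C_k'$ for every $k$. Then $x_j=\lim_mx_{t_m+j}=\sum_kC_k'e^{ij\omega_k}$ for every $j\ge1$, with $|C_k'|=|C_k|$.

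(iii) We use the criterion in the first paragraph of (ii). An eventually periodic sequence is the sum of a periodic sequence and a finitely supported one, and so consists of Fourier coefficients of a finite measure. The converse is the theorem of \citet{Helson}: if the Fourier coefficients of positive index of a finite measure take finitely many values, they are eventually periodic.

(iv) For $p=1$, $\Delta_n^*=1/\|X\|_\A$. Let $m=\min(k,n-k)$ and $c_t=\ind\{|t-k-1/2|<m\}/(t-k-1/2)$. Then $\sum_tc_t=0$ and $\langle c,X\rangle\ge\log(1+m)$. Moreover, $|\check c(\lambda)|=2|\sum_{l=1}^m\sin\{(l-1/2)\lambda\}/(l-1/2)|$ is bounded by an absolute constant, being a multiple of a partial Fourier sum of a square wave. This gives the lower bound on $\|X\|_\A$.

For the upper bounds, Parseval's identity and duality give $\|x\|_\A\le\int|\sum_{t\in\mathbb Z}x_te^{-it\lambda}|$ for any finitely supported extension of $x$. Either $X$ or $1-X$ is the indicator of $m$ consecutive integers, and the Dirichlet kernel has $L^1$ norm $O(\log(1+m))$. The trend $t/n$ extends to $\max(1-|t-n|/n,0)$, and the Fej\'er kernel has $L^1$ norm $1$.
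\end{proof}

\end{document}
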